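\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{{\bf id}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Diff}{\mathcal{D}\mathrm{iff}_{\id}(\Omega)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The $H^1$-projection onto incompressible maps]{A short proof of well-posedness for the $H^1$-projection onto incompressible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gangbo, Jacobs and Kim on the existence, uniqueness and regularity of the $H^1$-projection onto volume-preserving diffeomorphisms, including its quantitative dependence on the weight in the norm. Uniqueness comes from an elementary bound on the trace of a matrix of determinant one. Existence comes from one application of the contraction principle. The proof works in every dimension. A further short argument shows that only one of the four original smallness conditions is needed to obtain a unique minimizer.
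\end{abstract}
\maketitle

\section{Introduction}

In incompressible elasticity one minimizes an energy among deformations of Jacobian determinant one. This constraint is not convex, so a solution of the equilibrium equations need not be a minimizer, and minimizers need not be unique. We consider a model problem in which the energy is quadratic and the constraint is the only source of difficulty.

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain with smooth boundary. Let $\Diff$ be the set of $C^1$-diffeomorphisms $Z$ of $\bar\Omega$ with $\det DZ=1$ and $Z=\id$ on $\partial\Omega$. Given $S\in H^1(\Omega;\RR^d)$ and $a>0$, the \emph{$H^1$-projection problem} is to minimize
\begin{equation}\label{eq:J}
J_a(Z):=\frac12\norm{Z-S}_{L^2(\Omega)}^2+\frac a2\norm{DZ-DS}_{L^2(\Omega)}^2
\end{equation}
over $\Diff$. The main result of Gangbo, Jacobs and Kim \cite{GJK} is the following statement for $d=2,3$.

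\medskip

{\it Let $r>d$. For every $S$ in a small $W^{2,r}$-neighborhood of the identity, $J_a$ has exactly one minimizer in $\Diff$, and this minimizer lies in $W^{2,r}(\Omega)$.}

\medskip

They also quantify the neighborhood in terms of $a$. This matters for their time discretization of the Navier--Stokes equations, where $a$ tends to zero with the time step. We reprove the theorem in this quantitative form. The application to fluids is not revisited here.

As in \cite{GJK}, we work with the Euler--Lagrange system
\begin{equation}\label{eq:EL}
(I-a\Delta)(Z-S)+\dv\big(q\cof DZ\big)=0,\qquad \det DZ=1,
\end{equation}
where the pressure $q$ is the multiplier for the constraint. There are two steps: a solution with small pressure is the unique minimizer, and such a solution exists.

For the first step, \cite{GJK} relaxes the constraint and integrates a monotonicity inequality for the cofactor along the segment joining two maps. That inequality requires a delicate minimization over matrices, and it is false for $d\geq4$. We compare only the endpoints of the segment, which both satisfy the constraint. The pressure term is then the integral of $q\tr E$, where $\det(I+E)=1$, and this last relation forces $\tr E$ to be quadratically small.

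For the second step, \cite{GJK} eliminates $q$ by a Leray projection that depends on $Z$, and applies Ekeland's variational principle on the set of volume-preserving maps. This requires differentiating the projection, estimating compositions, and building an approximate solution from a flow. We keep $q$ as an unknown and treat $\det DZ=1$ as one more equation. The system becomes a polynomial perturbation of the Stokes resolvent problem on a fixed linear space. Writing the determinant in divergence form makes the perturbation small with the right power of $a$, and Banach's fixed point theorem applies. Beyond Sobolev inequalities, the only analytic input is the linear resolvent estimate of Farwig and Sohr \cite{FS}, on which \cite{GJK} also relies.

\section{Summary of results}

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Matrices carry the product $A:B=\tr(A^TB)$ and the associated norm $|A|$, and their divergence is taken row by row. Constants $C,C_0,C_1$ depend only on $\Omega$, $d$ and $r$, and never on $a$ or $S$. We take $\Omega$ connected; otherwise one argues on each of its finitely many components.

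The uniqueness criterion holds in the class
\[
\cA:=\{Z\in\id+H^1_0(\Omega;\RR^d):\ \det DZ=1\text{ a.e.}\}\supset\Diff .
\]

\begin{thm}[Uniqueness]\label{thm:unique}
Let $(Z^*,q^*)\in\cA\times L^\infty(\Omega)$ solve \eqref{eq:EL} in the sense of distributions. Assume that the singular values of $DZ^*$ are at least $\sigma>0$ a.e., and that for some $c\in\RR$
\begin{equation}\label{eq:small}
\norm{q^*-c}_\infty\le \frac{a\sigma^2}{4\sqrt d}.
\end{equation}
Then
\[
J_a(Z)\ge J_a(Z^*)+\tfrac12\norm{Z-Z^*}_2^2\qquad\text{for all }Z\in\cA .
\]
In particular, $Z^*$ is the unique minimizer of $J_a$ in $\cA$, and in $\Diff$ if it belongs to that set.
\end{thm}

In \cite[Theorem 2.1]{GJK}, $d\le3$, $c$ is the mean of $q^*$, and the threshold is $a\sigma^2/(5+3\sqrt3)$. Since $4\sqrt3<5+3\sqrt3$, that result is contained in Theorem \ref{thm:unique}.

For existence, fix $r\in(d,\infty)$ and assume that
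\[
f:=(I-a\Delta)(S-\id)\in L^r(\Omega;\RR^d).
\]
Let $u^*$ minimize $u\mapsto J_a(\id+u)$ among divergence-free $u\in H^1_0(\Omega;\RR^d)$, and set
\[
\theta:=\frac{d+r}{2r},\qquad \delta:=\norm{f}_r,\qquad \delta':=\norm{(I-a\Delta)(S-\id-u^*)}_r .
\]

\begin{thm}[Existence]\label{thm:exist}
There are $\varepsilon,C>0$, depending only on $\Omega,d,r$, with the following property. If $a^{-\theta}\delta\le\varepsilon$, then \eqref{eq:EL} has a solution
\[
Z^*\in W^{2,r}(\Omega)\cap\Diff,\qquad q^*\in W^{1,r}(\Omega),\qquad \int_\Omega q^*=0,
\]
such that $\norm{DZ^*-I}_\infty<\frac12$ and
\begin{equation}\label{eq:bound}
\norm{(I-a\Delta)(Z^*-S)}_r+\norm{\nabla q^*}_r+\norm{q^*}_\infty\le C\big(\delta'+a^{-\theta}\delta^2\big).
\end{equation}
If also $a^{-1}\delta'\le\varepsilon$ and $a^{-1-\theta}\delta^2\le\varepsilon$, then $(Z^*,q^*)$ satisfies the hypotheses of Theorem \ref{thm:unique} with $\sigma=\frac12$ and $c=0$, as well as the bound $\norm{q^*}_\infty\le a\sigma^2/(5+3\sqrt3)$. Hence $Z^*$ is the unique minimizer of $J_a$.
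\end{thm}

This contains \cite[Theorem 2.2]{GJK}, which assumes in addition that $d\le3$ and that $\delta$ is small. The proof shows that $\delta'\le C\delta$, so it is enough for $a^{-\theta}\delta$ and $a^{-1}\delta$ to be small. This gives \cite[Theorem 2.5]{GJK}. Since $\delta\le C(1+a)\norm{S-\id}_{W^{2,r}}$, the statement in the introduction follows too.

Theorems \ref{thm:unique} and \ref{thm:exist} are proved in Sections \ref{sec:unique}--\ref{sec:exist}. Section \ref{sec:holder} adds the following improvement, which is not needed for the results of \cite{GJK}.

\begin{thm}\label{thm:one}
If $\varepsilon$ is small enough, the single condition $a^{-\theta}\delta\le\varepsilon$ implies that the map $Z^*$ of Theorem \ref{thm:exist} is the unique minimizer of $J_a$ in $\Diff$.
\end{thm}

We now place the arguments in the literature. The statements of the first two theorems, the two-step plan, and the $a$-weighted norm on displacements come from \cite{GJK}, which contains the only earlier proof known to us. Le Dret \cite{LeDret} obtained incompressible equilibria for small loads from the implicit function theorem. Zhang \cite{Zhang} showed that equilibria obtained by this method are minimizers, under growth conditions that $J_a$ does not satisfy. Our fixed point argument belongs to this classical family; the point is that it can be run uniformly in $a$ at almost no cost. Solving a Jacobian equation as a perturbed divergence equation is familiar from Dacorogna and Moser \cite{DM}. Keeping the perturbation in divergence form is a standard device for viscous flows in Lagrangian coordinates; see for example \cite{DaMu}.

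For pointwise criteria of global minimality in the compressible case, see Sivaloganathan and Spector \cite{SS}. In the plane, $\det(I+E)=1$ reads $\tr E=-\det E$. The resulting exact expression for the energy difference is used by Dengler and Bevan \cite{DB} and by Bevan, Kru\v z\'ik and Valdman \cite{BKV}. Lemma \ref{lem:trace} replaces it in higher dimensions. Ghoussoub, Kim, Lavenant and Palmer \cite{GKLP} prove minimality from a one-sided bound on the Hessian of the pressure in the deformed configuration, in the spirit of Brenier's argument for the Euler equations \cite{Brenier}. Theorem \ref{thm:one} interpolates between that mechanism and Theorem \ref{thm:unique}.

\section{A criterion for minimality: proof of Theorem \ref{thm:unique}}\label{sec:unique}

The proof rests on the following inequality.

\begin{lemma}\label{lem:trace}
If $E\in\RR^{d\times d}$ and $\det(I+E)=1$, then $|\tr E|\le2\sqrt d\,|E|^2$.
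\end{lemma}

\begin{proof}
If $|E|\ge\frac12$, then $|\tr E|\le\sqrt d\,|E|\le2\sqrt d\,|E|^2$. If $|E|<\frac12$, then
\[
0=\log\det(I+E)=\tr E+\sum_{k\ge2}\frac{(-1)^{k+1}}{k}\tr(E^k).
\]
For $k\ge2$ we have $|\tr(E^k)|\le|E|\,|E^{k-1}|\le|E|^k$. Hence $|\tr E|\le\frac12\sum_{k\ge2}|E|^k\le|E|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The singular values of $DZ^*$ lie in $[\sigma,\sigma^{1-d}]$, so $DZ^*$ and $\cof DZ^*=(DZ^*)^{-T}$ are bounded. By Piola's identity $\dv\cof DZ^*=0$, we may replace $q^*$ by $q^*-c$ in \eqref{eq:EL}. By density, for all $\phi\in H^1_0(\Omega;\RR^d)$,
\[
\int_\Omega (Z^*-S)\cdot\phi+a\,D(Z^*-S):D\phi=\int_\Omega(q^*-c)\,(DZ^*)^{-T}:D\phi .
\]
Given $Z\in\cA$, take $\phi:=Z-Z^*$ and set $E:=D\phi\,(DZ^*)^{-1}$. Then $(DZ^*)^{-T}:D\phi=\tr E$, and expanding the squares in \eqref{eq:J} gives
\begin{equation}\label{eq:gap}
J_a(Z)-J_a(Z^*)=\frac12\norm{\phi}_2^2+\frac a2\norm{D\phi}_2^2+\int_\Omega(q^*-c)\tr E .
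\end{equation}
The matrix $I+E=DZ\,(DZ^*)^{-1}$ has determinant one, and $|E|\le|D\phi|/\sigma$. By Lemma \ref{lem:trace} and \eqref{eq:small}, the last integral is at most $\frac a2\norm{D\phi}_2^2$ in absolute value.
\end{proof}

\section{Preliminaries for Theorem \ref{thm:exist}}

We look for $Z^*$ in the form $\id+u$. Let $\cX$ be the Banach space of pairs $x=(u,q)$ with
\[
u\in W^{2,r}\cap W^{1,r}_0(\Omega;\RR^d),\qquad q\in W^{1,r}(\Omega),\qquad\int_\Omega q=0,
\]
equipped with the norm
\[
\norm{x}:=\norm{u}_r+a\norm{D^2u}_r+\norm{\nabla q}_r .
\]

\medskip

{\bf The gradient bound.} The Gagliardo--Nirenberg inequality \cite{Nirenberg} states that $\norm{Du}_\infty\le C\norm{u}_{W^{2,r}}^\theta\norm{u}_r^{1-\theta}$. Since $u$ vanishes on $\partial\Omega$, $Du$ has mean zero, and two applications of Poincar\'e's inequality give $\norm{u}_{W^{2,r}}\le C\norm{D^2u}_r$. Therefore
\begin{equation}\label{eq:K}
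\norm{Du}_\infty\le K\norm{x},\qquad K:=Ca^{-\theta}.
\end{equation}

\medskip

{\bf The linear problem.} We use the Stokes resolvent estimate in the following form.

\begin{lemma}[{\cite[Theorem 1.2]{FS}}]\label{lem:stokes}
Let $F\in L^r(\Omega;\RR^d)$ and $R\in W^{1,r}_0(\Omega;\RR^d)$, with $\dv R\in W^{1,r}(\Omega)$. For every $a>0$, the system
\[
(I-a\Delta)u+\nabla q=F,\qquad\dv u=\dv R
\]
has a unique solution $T(F,R):=(u,q)\in\cX$, and
\[
\norm{T(F,R)}\le C_0\big(\norm{F}_r+\norm{R}_r+a\norm{\nabla\dv R}_r\big).
\]
\end{lemma}

This is the bounded-domain case of the cited theorem, with resolvent parameter $1/a$ and divergence $g=\dv R$. The negative norm of $g$ that appears there, $\sup\{\int_\Omega g\psi:\norm{\nabla\psi}_{r'}\le1\}$, is at most $\norm{R}_r$. The case $R=0$ is the one quoted in \cite{GJK}. For completeness, Appendix \ref{app} deduces the general case from it in a few lines.

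\medskip

{\bf The constraint in divergence form.} For a matrix $H$ and $(u,q)\in\cX$, define
\[
B(H):=\int_0^1\big(I-\cof(I+tH)\big)\,dt,\qquad R(u):=B(Du)^Tu .
\]
The entries of $B$ are polynomials of degree at most $d-1$ with no constant term. Piola's identity gives $\dv B(Du)=0$, and $\frac{d}{dt}\det(I+tH)=\cof(I+tH):H$. Hence
\begin{equation}\label{eq:det}
\dv R(u)=B(Du):Du=\dv u+1-\det(I+Du).
\end{equation}
As $r>d$, the space $W^{1,r}$ is an algebra, so $R(u)\in W^{1,r}_0$ and $\dv R(u)\in W^{1,r}$. Thus $R(u)$ is admissible in Lemma \ref{lem:stokes}.

\section{The contraction estimate and the proof of Theorem \ref{thm:exist}}\label{sec:exist}

For $x=(u,q)\in\cX$, put
\[
F(x):=\big(I-\cof(I+Du)\big)\nabla q,\qquad N(x):=T\big(F(x),R(u)\big),\qquad x_0:=T(f,0).
\]
With $Z=\id+u$ we have $(I-a\Delta)(Z-S)=(I-a\Delta)u-f$ and $\dv(q\cof DZ)=\cof(DZ)\nabla q$. In view of \eqref{eq:det}, the system \eqref{eq:EL} for $(Z,q)$ becomes
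\[
(I-a\Delta)u+\nabla q=f+F(x),\qquad \dv u=\dv R(u),
\]
that is,
\begin{equation}\label{eq:fixed}
x=x_0+N(x).
\end{equation}

\begin{lemma}\label{lem:contract}
There is $C_1\ge1$ such that, if $\norm{x},\norm{y}\le\rho$ and $K\rho\le1$, then
\[
\norm{N(x)-N(y)}\le C_1K\rho\,\norm{x-y}.
\]
\end{lemma}

\begin{proof}
Consider the three quantities that enter Lemma \ref{lem:stokes}:
\[
\big(I-\cof(I+Du)\big)\nabla q,\qquad B(Du)^Tu,\qquad a\nabla\big(B(Du):Du\big).
\]
Each of their components is a linear combination, with coefficients depending only on $d$, of products
\[
M(x)=\ell_1(x)\cdots\ell_k(x)\,m(x),\qquad1\le k\le d-1 .
\]
Here each $\ell_i(x)$ is an entry of $Du$, and $m(x)$ is an entry of $\nabla q$, $u$ or $aD^2u$, respectively. All factors are linear in $x$. They satisfy $\norm{\ell_i(x)}_\infty\le K\norm{x}$ by \eqref{eq:K}, and $\norm{m(x)}_r\le\norm{x}$. Changing $x$ to $y$ in one factor at a time, we obtain
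\[
\norm{M(x)-M(y)}_r\le(k+1)(K\rho)^k\norm{x-y}\le dK\rho\,\norm{x-y}.
\]
Since $T$ is linear, Lemma \ref{lem:stokes} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Set $\rho:=2C_0\delta$, so that $\norm{x_0}\le\rho/2$. Since $K\rho=Ca^{-\theta}\delta$, we can choose $\varepsilon$ so that $C_1K\rho<\frac12$. By Lemma \ref{lem:contract} and $N(0)=0$, the map $x\mapsto x_0+N(x)$ is a contraction of the ball $\{\norm{x}\le\rho\}$ into itself. Its fixed point $x^*=(u,q^*)$ solves \eqref{eq:fixed}, so $Z^*:=\id+u$ and $q^*$ solve \eqref{eq:EL}. Moreover,
\begin{equation}\label{eq:close}
\norm{Du}_\infty\le K\rho<\tfrac12,\qquad\norm{x^*-x_0}=\norm{N(x^*)}\le C_1K\rho^2\le Ca^{-\theta}\delta^2 .
\end{equation}

Next we check that $Z^*\in\Diff$. Extended by zero, $u$ is $\frac12$-Lipschitz on $\RR^d$. So $Z^*$ is a homeomorphism of $\RR^d$ with $2$-Lipschitz inverse. It fixes every point outside $\Omega$, and hence maps $\Omega$ onto $\Omega$. Also $u\in W^{2,r}\subset C^1(\bar\Omega)$, and the singular values of $DZ^*$ exceed $\frac12$. Thus $Z^*$ is a $C^1$-diffeomorphism of $\bar\Omega$.

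To prove \eqref{eq:bound}, write $x_0=(u_0,q_0)$. Testing $(I-a\Delta)u_0+\nabla q_0=f$ against divergence-free fields in $H^1_0$ gives the Euler--Lagrange equation of the strictly convex problem that defines $u^*$. Hence
\[
u_0=u^*,\qquad \nabla q_0=(I-a\Delta)(S-\id-u^*),\qquad \delta'=\norm{\nabla q_0}_r\le C_0\delta .
\]
Now \eqref{eq:close} gives $\norm{\nabla q^*}_r\le\delta'+Ca^{-\theta}\delta^2$. The other two terms in \eqref{eq:bound} are at most $C\norm{\nabla q^*}_r$. Indeed, $(I-a\Delta)(Z^*-S)=-(DZ^*)^{-T}\nabla q^*$, and Morrey's inequality applies to the mean-zero function $q^*$.

Finally, under the two additional assumptions, \eqref{eq:bound} gives $\norm{q^*}_\infty\le2C\varepsilon a$. For $\varepsilon$ small, this is below both of the required thresholds with $\sigma=\frac12$.
\end{proof}

\section{One smallness condition suffices: proof of Theorem \ref{thm:one}}\label{sec:holder}

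So far we have absorbed the pressure term in \eqref{eq:gap} using only $\frac a2\norm{D\phi}_2^2$. We now split the pressure at the length scale $\sqrt a$, and absorb its smooth part using $\frac12\norm{\phi}_2^2$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $Z\in\Diff$ and $\phi:=Z-Z^*$. In the deformed configuration, set
\[
w:=\phi\circ(Z^*)^{-1},\qquad p:=q^*\circ(Z^*)^{-1}.
\]
Then $\id+w=Z\circ(Z^*)^{-1}\in\Diff$, and $(Dw)\circ Z^*=E$. Hence $\norm{w}_2=\norm{\phi}_2$ and $\norm{Dw}_2\le2\norm{D\phi}_2$. The identity \eqref{eq:gap} was derived without using \eqref{eq:small}. With $c=0$, its last term equals $\int_\Omega p\dv w$.

Let $\alpha:=1-d/r=2-2\theta$. We have $\norm{\nabla q^*}_r\le2C_0\delta$, and $(Z^*)^{-1}$ is $2$-Lipschitz. By Morrey's inequality, the $\alpha$-H\"older seminorm of $p$ is therefore at most $C\delta$. Extend $p$ to $\RR^d$ with the same seminorm, and let $\tilde p$ be its mollification at scale $\sqrt a$. On $\RR^d$,
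\[
|p-\tilde p|\le C\delta a^{\alpha/2}=C\delta a^{1-\theta},\qquad|D^2\tilde p|\le C\delta a^{\alpha/2-1}=C\delta a^{-\theta}.
\]
Since $\det(I+Dw)=1$, Lemma \ref{lem:trace} gives
\[
\Big|\int_\Omega(p-\tilde p)\dv w\Big|\le C\delta a^{1-\theta}\norm{Dw}_2^2 .
\]
Since $w$ vanishes on $\partial\Omega$ and $\id+w$ preserves Lebesgue measure on $\Omega$,
\[
\int_\Omega\tilde p\dv w=-\int_\Omega\nabla\tilde p\cdot w=\int_\Omega\big(\tilde p\circ(\id+w)-\tilde p-\nabla\tilde p\cdot w\big).
\]
By Taylor's formula, this is at most $C\delta a^{-\theta}\norm{w}_2^2$ in absolute value. Inserting both bounds in \eqref{eq:gap}, we obtain
\[
J_a(Z)-J_a(Z^*)\ge\Big(\frac12-Ca^{-\theta}\delta\Big)\big(\norm{\phi}_2^2+a\norm{D\phi}_2^2\big).
\]
For $\varepsilon$ small, the right side is positive unless $Z=Z^*$.
\end{proof}

\appendix

\section{The resolvent estimate with prescribed divergence}\label{app}

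We deduce Lemma \ref{lem:stokes} from its special case $R=0$ and the classical estimate for the stationary Stokes system, due to Cattabriga (see \cite{AG} for all dimensions). The latter says the following. If $1<s<\infty$, $h\in L^s$, and $g\in W^{1,s}$ has mean zero, then
\[
-\Delta w+\nabla\pi=h,\qquad\dv w=g,\qquad w|_{\partial\Omega}=0
\]
has a solution with $\norm{w}_{W^{2,s}}+\norm{\nabla\pi}_s\le C(\norm{h}_s+\norm{g}_{W^{1,s}})$.

Let $(w,\pi)$ be the solution with data $(0,\dv R)$ and $s=r$. By Poincar\'e's inequality, $\norm{D^2w}_r\le C\norm{\nabla\dv R}_r$. Given $h\in L^{r'}$, let $(z,\psi)$ be the solution with data $(h,0)$ and $s=r'$. Since $\int_\Omega Dw:Dz=-\int_\Omega\nabla\pi\cdot z=0$, we have
\[
\int_\Omega w\cdot h=-\int_\Omega\psi\dv R=\int_\Omega R\cdot\nabla\psi\le C\norm{R}_r\norm{h}_{r'} .
\]
Thus $\norm{w}_r\le C\norm{R}_r$. The pair $(w,0)+T\big(F-(I-a\Delta)w,0\big)$ then solves the system in Lemma \ref{lem:stokes} and obeys the stated bound. Uniqueness follows from the case $R=0$ by linearity.

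\end{document}
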